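# Measurement Error in Probit Models without Side Information: Identification and Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the probit model in which one regressor is observed with a normal error of unknown variance. No instruments, replicates or validation data are available, and the distribution of the true regressor is unrestricted. We show that the coefficients are identified if and only if the regressor, given the other covariates, does not follow a linear homoskedastic normal regression. This is the binary outcome counterpart of Reiersøl's theorem, and it rests on a new characterization of the normal law. We also give an estimator that is consistent under this condition. It is $\sqrt n$-consistent and asymptotically normal if second moments exist and the measurement error in the index has smaller variance than the equation error.

**Keywords:** Errors in variables, probit, non-normality, characteristic function

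## 1 Introduction

Correcting for measurement error without auxiliary data is an old problem in econometrics and statistics (see, e.g., Bickel and Ritov, 1987, Lewbel, 1997, Chen et al., 2009, or Schennach and Hu, 2013). Binary outcomes are a leading case in applications, notably in epidemiology (see, e.g., Carroll et al., 1984, 2006).

The benchmark is due to Reiersøl (1950): in a linear model with normal errors, the slope is identified if and only if the true regressor is not normal. Kapteyn and Wansbeek (1983), Bekker (1986) and Ben-Moshe (2021) treat several regressors. Schennach and Hu (2013) allow a nonparametric regression function, but they need an additive and independent outcome error, which rules out binary outcomes. For the logit model, Küchenhoff (1995) proves identification when the regressor is normal, and Shklyar (2015) considers Berkson errors. Another approach recovers the error variance from the marginal law of the measurement, by admitting only latent distributions that cannot contain a normal component (Schwarz and Van Bellegem, 2010). This excludes, for example, normal mixtures.

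For the probit model, it is well known that identification fails if the regressor is normal (Carroll et al., 2006), and existing corrections use outside information such as instruments (Buzas and Stefanski, 1996). To the best of our knowledge, it has remained open whether normality is the *only* obstacle. We prove that it is. The coefficients are identified if the conditional law of the regressor given the covariates is non-normal, or has a nonlinear mean, or has a non-constant variance. Otherwise they are not. The result needs no moment, support or smoothness condition, and it extends to ordered and censored outcomes. Non-normality and nonlinearity have served as substitutes for instruments in models with endogenous regressors before (Dong, 2010, Park and Gupta, 2012, Escanciano et al., 2016). There the control variable can be estimated from a first stage, whereas here the error variance has to be learned from the outcome.

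The linear theory works with the joint characteristic function of the outcome and the measurement. A binary outcome reveals only the sign of the latent index, so this function is not available. We show instead that a probit regression survives the addition of normal noise to its regressor only if the regressor is normal. The closest result we know is that of Barnes et al. (2024), who characterize the normal prior by a linear posterior median through a convolution equation. Our equation is not translation invariant. We turn it into a recursion for an entire function that contracts the complex plane, and conclude with Liouville's theorem.

Section 2 presents the model, the identification theorem and the estimator. Section 3 develops the asymptotic theory and shows by example that neither normality nor independence of the errors can be dropped. Section 4 concludes. All proofs are in the appendix.

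## 2 Model, Identification, and Estimator

We observe $Y$ and $W=(D,Z^{\mathsf T})^{\mathsf T}$, where
$$
Y=1\{\alpha^{\mathsf T}Z+\beta X+E\ge 0\},\qquad D=X+\sigma U. \tag{1}
$$
Here $X$ is a scalar latent regressor and $Z$ is a $k\times1$ vector of error-free covariates that includes a constant. Let $\Phi$ and $\phi$ be the standard normal cdf and density. Point masses count as normal distributions throughout.

**Assumption 1.** (*i*) $E$ and $U$ are independent, standard normal, and jointly independent of $(X,Z)$. (*ii*) If $\pi^{\mathsf T}Z=0$ almost surely, then $\pi=0$.

Set $\tau:=\sigma^2\ge0$ and $\theta:=(\alpha^{\mathsf T},\beta,\tau)^{\mathsf T}$, and let $F$ be the law of $(X,Z)$. We call $(\theta,F)$ a *structure*. A feature of a structure is *identified* if it is shared by all structures that satisfy Assumption 1 and generate the same law of $(Y,W)$. The competing structures are not restricted in any other way.

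To see what can go wrong, suppose that $X\mid Z\sim\mathcal N(\pi^{\mathsf T}Z,\omega^2)$ and $s^2:=\omega^2+\tau>0$. With $\lambda:=\omega^2/s^2$, we obtain $D\mid Z\sim\mathcal N(\pi^{\mathsf T}Z,s^2)$ and
$$
\mathsf P(Y=1\mid W)=\Phi\left(\frac{(\alpha+\beta\pi)^{\mathsf T}Z+\beta\lambda(D-\pi^{\mathsf T}Z)}{\sqrt{1+\beta^2\lambda(1-\lambda)s^2}}\right). \tag{2}
$$
This is again a probit model, in which $\beta$ and $\lambda$ cannot be separated. Our identification assumption excludes this case and nothing else.

**Assumption 2.** There are no $\pi\in\mathbb R^k$ and $\omega\ge0$ such that $X\mid Z\sim\mathcal N(\pi^{\mathsf T}Z,\omega^2)$ almost surely.

Dividing conditional characteristic functions shows that Assumption 2 holds for $X$ if and only if it holds with $D$ in place of $X$. It is therefore a property of the observed distribution.

The main tool is the following converse to Eq. (2).

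**Proposition 1.** *Let $\mu$ be a probability measure on $\mathbb R$ such that $M(t):=\int e^{tu}\mu(du)<\infty$ for all $t\in\mathbb R$. Suppose that, for some $c,d\in\mathbb R$,*
$$
\int\Phi(u)e^{tu}\mu(du)=\Phi(c+dt)\,M(t)\qquad\text{for all }t\in\mathbb R. \tag{3}
$$
*Then $d\ge0$ and $\mu=\mathcal N(c\sqrt{1+v},\,v)$, where $v\ge0$ is the unique solution of $v/\sqrt{1+v}=d$.*

If two structures with different error variances generate the same data, then the regressor of one is a noisy version of the regressor of the other. The corresponding posterior laws satisfy Eq. (3), and Proposition 1 forces the posterior mean to be linear. This leads to our main result.

**Proposition 2.** *Under Assumption 1, $(\alpha,\beta)$ is identified if and only if Assumption 2 holds. If Assumption 2 holds and $\beta\neq0$, then $\tau$ and $F$ are identified as well.*

**Remark 1.** Suppose that we observe $T(\alpha^{\mathsf T}Z+\beta X+E)$ in place of $Y$, where $T$ is unknown, nondecreasing and non-constant. The indicator that this outcome exceeds a non-trivial level follows Eq. (1) with a shifted intercept. Under Assumption 2, all slopes are therefore identified in the ordered probit model, and up to the usual scale normalization in Tobit and normal transformation models.

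Estimation proceeds in two steps, based on a sample $\{Y_j,W_j\}_{j=1}^n$. Write $t=(t_0,t_1^{\mathsf T})^{\mathsf T}\in\mathbb R^{1+k}$ and let $w$ be the standard normal density on $\mathbb R^{1+k}$. For complex functions of $t$, define
$$
\langle f_1,f_2\rangle:=\operatorname{Re}\int f_1(t)\overline{f_2(t)}\,w(t)\,dt,\qquad \|f\|_w^2:=\langle f,f\rangle .
$$

The first step is a minimum distance estimator in the sense of Wolfowitz (1957). For $y\in\{0,1\}$, the model implies that $\mathsf E[1\{Y=y\}e^{it^{\mathsf T}W}]$ equals
$$
\chi_y(t;\theta,F):=e^{-\tau t_0^2/2}\int\Phi\big((2y-1)(\alpha^{\mathsf T}z+\beta x)\big)\,e^{i(t_0x+t_1^{\mathsf T}z)}F(dx,dz). \tag{4}
$$
Let $\chi_{y,n}(t):=n^{-1}\sum_j1\{Y_j=y\}e^{it^{\mathsf T}W_j}$. We take $(\tilde\theta_n,\tilde F_n)$ to minimize, up to an error of $1/n$,
$$
\mathcal Q_n(\theta,F):=\sum_{y=0}^1\|\chi_{y,n}-\chi_y(\cdot\,;\theta,F)\|_w^2
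$$
over $\theta$ in a set $\Theta$ and all probability measures $F$. The criterion is continuous, so a measurable choice can be made from a countable dense set.

The second step eliminates $F$. For $\theta\in\mathbb R^{k+2}$ with $\beta^2\tau<1$, where $\tau$ may now be negative, set
$$
r:=\sqrt{1-\beta^2\tau},\qquad a:=\frac{\alpha^{\mathsf T}Z+\beta D}{r},\qquad b:=\frac{t_0\beta\tau}{r},
$$
and define
$$
g(t;\theta):=e^{it^{\mathsf T}W}\left(e^{-b^2/2}\,Y-\int_{-\infty}^{a}e^{ibx}\phi(x)\,dx\right). \tag{5}
$$
Note that $|g|\le2$. At $t=0$, this is the probit residual with the type of unbiased correction studied by Stefanski (1989). Let $g_j$ denote $g$ evaluated at observation $j$, and let $\bar g_n:=n^{-1}\sum_jg_j$. As in Carrasco and Florens (2000), we use the whole continuum of moments. Our estimator $\theta_n$ is the solution of
$$
\frac{\partial}{\partial\theta}\mathcal L_n(\theta)=0,\qquad \mathcal L_n(\theta):=\tfrac12\|\bar g_n(\cdot\,;\theta)\|_w^2,
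$$
that is closest to $\tilde\theta_n$. If there is no unique closest solution, we set $\theta_n=\tilde\theta_n$. The first step is needed to select the right root, because the moment conditions do not impose that $F$ is a probability measure.

## 3 Asymptotic Theory and Inference

### 3.1 Consistency

Let $(\theta_0,F_0)$ denote the true structure.

**Assumption 3.** The sample is IID, $\beta_0\ne0$, and $\theta_0$ belongs to the compact set $\Theta\subset\mathbb R^{k+1}\times[0,\infty)$.

**Proposition 3.** *Under Assumptions 1–3, almost surely, $\tilde\theta_n\to\theta_0$ and $\tilde F_n\to F_0$ weakly.*

This requires no moments and holds for any size of the measurement error.

### 3.2 Limiting distribution

For the second step, we restrict the variance of the error $\beta_0\sigma_0U$ that mismeasurement adds to the index.

**Assumption 4.** $\beta_0^2\tau_0<1$ and $\mathsf E\|W\|^2<\infty$.

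Define the $(k+2)\times1$ vector $G(t):=\partial\,\mathsf E[g(t;\theta)]/\partial\theta$, evaluated at $\theta_0$. Let $\Omega_1:=\langle G,G^{\mathsf T}\rangle$, where the inner product is taken entry by entry. The next result shows that no separate rank condition is needed.

**Proposition 4.** *Under Assumptions 1–4, $\mathsf E[g(t;\theta_0)]=0$ for all $t$, and $\Omega_1$ is positive definite.*

Now set $\xi_j:=\langle G,g_j(\cdot\,;\theta_0)\rangle$ and $\Omega_2:=\mathsf E[\xi_j\xi_j^{\mathsf T}]$.

**Proposition 5.** *Under Assumptions 1–4,*
$$
\sqrt n(\theta_n-\theta_0)\to_d\mathcal N(0,\Sigma),\qquad \Sigma:=\Omega_1^{-1}\Omega_2\Omega_1^{-1}.
$$
*The matrix $\Sigma$ is positive definite if the law of $D$ given $Z$ is almost surely atomless, and in particular if $\tau_0>0$.*

### 3.3 Inference

Let $G_n:=\partial\bar g_n(\cdot\,;\theta_n)/\partial\theta$ and $\xi_{j,n}:=\langle G_n,g_j(\cdot\,;\theta_n)\rangle$. Replacing $\Omega_1$ by $\langle G_n,G_n^{\mathsf T}\rangle$ and $\Omega_2$ by $n^{-1}\sum_j\xi_{j,n}\xi_{j,n}^{\mathsf T}$ gives a consistent estimator of $\Sigma$, as shown at the end of the proof of Proposition 5. Hence Wald inference is valid whenever $\Sigma$ is positive definite.

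A hypothesis of special interest is $\tau_0=0$. Since the second step admits negative values of $\tau$, this is not a boundary problem. For a continuous regressor, the usual $t$-statistic thus provides a test for measurement error that needs no instrument. These statements are pointwise in $F_0$. We do not claim uniform validity near the normal case.

### 3.4 Relaxing Assumption 1

*Several mismeasured regressors.* Let $X$, $\beta$ and $U$ be $p\times1$ vectors, with index $\alpha^{\mathsf T}Z+\beta^{\mathsf T}X$. Suppose that the error covariance is positive definite and known up to the unknown factor $\tau\ge0$, as in Küchenhoff (1995). After a linear transformation, $U\sim\mathcal N(0,I_p)$. A condition of the type used by Kapteyn and Wansbeek (1983) then suffices.

**Proposition 6.** *In this model, suppose that $\gamma^{\mathsf T}X$ satisfies Assumption 2 for every $\gamma\neq0$. Then $(\alpha,\beta)$ is identified. If $\beta\ne0$, so are $\tau$ and $F$.*

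In the linear model, Reiersøl (1950) shows that a non-normal regressor also gives identification if the errors are independent but non-normal, or jointly normal but correlated. Neither statement carries over to binary outcomes. In both examples below, $Z=1$ and $\alpha=0$.

*Non-normal measurement error.* Let $X$ and $U$ be independent and uniform on $\{-1,1\}$, and let $\sigma=1$. At $D=-2,0,2$, the response probabilities are $\Phi(-\beta)$, $1/2$ and $\Phi(\beta)$. The data are those of an error-free probit model with slope $\beta/2$.

*Correlated errors.* Let $E=U$, $\sigma=1$ and $\beta=4$, so that $Y=1\{D+3X\ge0\}$. If $X\sim\mathcal N(0,\omega^2)$ and $\lambda=\omega^2/(1+\omega^2)$, then $X\mid D\sim\mathcal N(\lambda D,\lambda)$ and
$$
\mathsf P(Y=1\mid D)=\Phi\left(\frac{1+3\lambda}{3\sqrt\lambda}\,D\right).
$$
The coefficient equals $7/6$ for both $\omega^2=1/3$ and $\omega^2=4/5$. Every mixture of these two normal laws thus generates the data of an error-free probit model with slope $7/6$.

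## 4 Summary and Outlook

In the probit model with normal measurement error of unknown variance, identification without side information fails exactly when the regressor follows a linear homoskedastic normal regression on the covariates. Outside this case, and for $\beta\neq0$, the whole structure can be estimated consistently. The parameter $\theta$ is estimable at the parametric rate under Assumption 4. We have not determined the rate when $\beta^2\sigma^2\ge1$, and we have not treated several regressors with a completely unknown error covariance. The finite sample behaviour of the estimator, especially for nearly normal regressors, also remains to be studied.

## A Proofs

Throughout, $N,N_1,N_2,\dots$ are independent standard normal variables that are independent of everything else, and $C$ is a finite constant that may change from line to line.

**Proof of Proposition 1.** Divide Eq. (3) by $M(t)$ and differentiate at $t=0$. This shows that $d\,\phi(c)$ is the covariance of $u$ and $\Phi(u)$ under $\mu$. As $\Phi$ is strictly increasing, $d\ge0$, with equality only if $\mu$ is a point mass. In that case Eq. (3) places the mass at $c$, as claimed.

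Now let $d>0$. The probability measure proportional to $e^{-cu/d}\mu(du)$ satisfies Eq. (3) with $c=0$. If it equals $\mathcal N(0,v)$, then $\mu=\mathcal N(vc/d,v)=\mathcal N(c\sqrt{1+v},v)$. We may therefore assume that $c=0$. Set $q:=1/(1+v)\in(0,1)$ and note that
$$
vq=1-q=v-d^2,\qquad d=(1-q)/\sqrt q. \tag{A.1}
$$
The function $m(z):=e^{-vz^2/2}M(z)$ is entire, with $m(0)=1$ and
$$
|m(x+iy)|\le M(x)\,e^{vy^2/2},\qquad x,y\in\mathbb R. \tag{A.2}
$$
We have to show that $m$ is constant.

*Step 1: An integral equation.* Subtracting Eq. (3) from $M(t)$ and continuing analytically, we get
$$
\int\Phi(-u)e^{zu}\mu(du)=\Phi(-dz)M(z),\qquad z\in\mathbb C.
$$
For $\operatorname{Re}s>0$, integration by parts gives $\int e^{su}\Phi(-u)\,du=e^{s^2/2}/s$. By Fourier inversion and Fubini's theorem,
$$
\Phi(-dz)M(z)=\frac1{2\pi i}\int M(z-s)\,\frac{e^{s^2/2}}{s}\,ds
$$
along any vertical line in the open right half-plane. For $\operatorname{Re}z\ge0$, we choose $s=(1-q)z+1+iy$ with $y\in\mathbb R$. By Eq. (A.1),
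$$
v(z-s)^2+s^2=(1-q)z^2+(1+iy)^2/q.
$$
Let $R(z):=e^{z^2/2}\Phi(-z)$. Again by Eq. (A.1), $\Phi(-dz)M(z)=R(dz)\,m(z)\,e^{(1-q)z^2/2}$. Cancelling the common exponential yields
$$
R(dz)\,m(z)=\frac1{2\pi}\int_{\mathbb R}\frac{m(qz-1-iy)}{(1-q)z+1+iy}\,e^{(1+iy)^2/(2q)}\,dy,\qquad \operatorname{Re}z\ge0. \tag{A.3}
$$

*Step 2: A recursive bound.* We have $R(z)=\int_0^\infty e^{-zx}\phi(x)\,dx$. For $\operatorname{Re}z>0$, inserting the Fourier representation of $\phi$ gives
$$
R(z)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-y^2/2}}{z+iy}\,dy,
$$
which has positive real part. On the imaginary axis, $\operatorname{Re}R(iy)=e^{-y^2/2}/2>0$. Thus $R$ has no zero in the closed right half-plane. Integrating by parts twice, we obtain there
$$
R(z)=\phi(0)/z+O(|z|^{-2}),\qquad |z|\to\infty. \tag{A.4}
$$
Consequently, $1/|R(dz)|\le C(1+|z|)$ for $\operatorname{Re}z\ge0$.

The modulus $\Delta$ of the denominator in Eq. (A.3) is at least one, and $(1-q)|z|\le\Delta+1+|y|$. Hence $(1+|z|)/\Delta\le C(1+|y|)$. Since $|e^{(1+iy)^2/(2q)}|=e^{1/(2q)}e^{-y^2/(2q)}$, Eq. (A.3) implies
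$$
|m(z)|\le C\,\mathsf E\Big[(1+|N|)\,\big|m\big(qz-\varepsilon(z)+i\sqrt q\,N\big)\big|\Big] \tag{A.5}
$$
for $\operatorname{Re}z\ge0$, where $\varepsilon(z):=1$. The reflection of $\mu$ about zero also satisfies Eq. (3) with $c=0$ and the same $d$, and its function is $m(-z)$. Therefore, Eq. (A.5) holds for $\operatorname{Re}z<0$ as well, with $\varepsilon(z):=-1$.

*Step 3: Polynomial growth.* Fix $z$ with $|z|>1$, and let $J$ be the smallest integer such that $q^J|z|\le1$. Define $z_0:=z$ and $z_l:=qz_{l-1}-\varepsilon(z_{l-1})+i\sqrt q\,N_l$. The real parts are non-random and satisfy $|\operatorname{Re}z_l|\le\max(1,q|\operatorname{Re}z_{l-1}|)$, so that $|\operatorname{Re}z_J|\le1$. Moreover, $\operatorname{Im}z_J$ is normal, with mean in $[-1,1]$ and variance less than $q/(1-q^2)$. Applying Eq. (A.5) $J$ times and then Eq. (A.2), we get
$$
|m(z)|\le C^J\max_{|x|\le1}M(x)\;\mathsf E\Big[e^{v(\operatorname{Im}z_J)^2/2}\prod_{l=1}^J(1+|N_l|)\Big].
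$$
Choose $\rho\in(1,1+q)$. By Eq. (A.1),
$$
\rho\,v\,\frac{q}{1-q^2}=\frac{\rho}{1+q}<1,
$$
so $\mathsf E[e^{\rho v(\operatorname{Im}z_J)^2/2}]$ is bounded uniformly in $z$. Hölder's inequality now gives $|m(z)|\le C^{J}$, with a larger constant that does not depend on $z$. As $J\le1+\ln|z|/\ln(1/q)$, the entire function $m$ grows at most polynomially. By Liouville's theorem, it is a polynomial.

*Step 4: The degree is zero.* Let $m$ have degree $l$ and leading coefficient $m_l\neq0$. Multiply Eq. (A.3) by $z^{1-l}$ and let $z\to\infty$ along the real axis. By Eq. (A.4), the left-hand side tends to $m_l\,\phi(0)/d$. By dominated convergence and Eq. (A.1), the right-hand side tends to
$$
\frac{m_l\,q^l}{2\pi(1-q)}\int_{\mathbb R}e^{(1+iy)^2/(2q)}dy=\frac{m_l\,q^l\sqrt{2\pi q}}{2\pi(1-q)}=q^l\,\frac{m_l\,\phi(0)}{d}.
$$
Hence $q^l=1$, which means $l=0$. Thus $M(z)=e^{vz^2/2}$. $\square$

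**Proof of Propositions 2 and 6.** *Sufficiency.* We treat a general $p\ge1$. Let $(\theta_1,F_1)$ and $(\theta_2,F_2)$ generate the same law of $(Y,W)$, and suppose that one of them satisfies the condition of Proposition 6. Since this condition is a property of the law of $W$, both do. Label the structures so that $\delta:=\tau_1-\tau_2\ge0$.

Let $(Y,X_1,Z)$ follow the first structure, and set $X_2:=X_1+\sqrt\delta\,V$ for an independent $V\sim\mathcal N(0,I_p)$. Equating the two versions of Eq. (4), with $\|t_0\|^2$ in place of $t_0^2$, and cancelling $e^{-\tau_2\|t_0\|^2/2}$ shows that $(Y,X_2,Z)$ follows the second structure. Therefore,
$$
\mathsf E\big[\Phi(\alpha_1^{\mathsf T}Z+\beta_1^{\mathsf T}X_1)\mid X_2,Z\big]=\Phi(\alpha_2^{\mathsf T}Z+\beta_2^{\mathsf T}X_2)\quad\text{a.s.} \tag{A.6}
$$

If $\delta=0$ or $\beta_1=0$, the left-hand side equals $\Phi(\alpha_1^{\mathsf T}Z+\beta_1^{\mathsf T}X_2)$. Then $(\beta_1-\beta_2)^{\mathsf T}X_2=(\alpha_2-\alpha_1)^{\mathsf T}Z$ almost surely. Assumption 2 with $\omega=0$ gives $\beta_1=\beta_2$, and Assumption 1(*ii*) gives $\alpha_1=\alpha_2$. If $\delta=0$, also $F_1=F_2$. All claims of sufficiency follow once we exclude the case $\delta>0$, $\beta_1\neq0$.

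In that case, $X_2$ given $Z=z$ has a smooth positive density $f_z$. The law of $X_1$ given $(X_2,Z)=(x,z)$ is
$$
\Pi_{x,z}(d\zeta)\propto e^{-\|x-\zeta\|^2/(2\delta)}F_1(d\zeta\mid z).
$$
It has all exponential moments. Differentiating $f_z$ shows that its mean is $x+\delta\nabla\ln f_z(x)$, which is Tweedie's formula (see Efron, 2011). For almost every $z$, Eq. (A.6) holds at all $x$ by continuity. Fix such a $z$ and any $x$, and let $\mu$ be the law of $u=\alpha_1^{\mathsf T}z+\beta_1^{\mathsf T}\zeta$ under $\Pi_{x,z}$. For $t\in\mathbb R$,
$$
\Pi_{x+t\delta\beta_1,z}(d\zeta)\propto e^{tu}\,\Pi_{x,z}(d\zeta).
$$
Evaluating Eq. (A.6) at $x+t\delta\beta_1$ thus gives Eq. (3), with $c=\alpha_2^{\mathsf T}z+\beta_2^{\mathsf T}x$ and $d=\delta\beta_1^{\mathsf T}\beta_2$. By Proposition 1, $\mu$ has mean $\kappa c$, where $\kappa:=\sqrt{1+v}$ depends on neither $x$ nor $z$. Comparing the two expressions for the mean, we obtain
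$$
\delta\,\beta_1^{\mathsf T}\nabla\ln f_z(x)=\pi^{\mathsf T}z-\gamma^{\mathsf T}x,\qquad \pi:=\kappa\alpha_2-\alpha_1,\quad\gamma:=\beta_1-\kappa\beta_2 .
$$
Along every line in direction $\beta_1$, the function $\ln f_z$ therefore has constant second derivative $-\gamma^{\mathsf T}\beta_1/\delta$. As $f_z$ is integrable along almost every such line, $\omega^2:=\delta\gamma^{\mathsf T}\beta_1>0$. In particular, $\gamma\ne0$, and
$$
f_z(x)\exp\big\{(\gamma^{\mathsf T}x-\pi^{\mathsf T}z)^2/(2\omega^2)\big\}
$$
is constant in direction $\beta_1$. Writing $x$ as a multiple of $\beta_1$ plus a vector orthogonal to $\gamma$, and integrating out the latter, we get $\gamma^{\mathsf T}X_2\mid Z\sim\mathcal N(\pi^{\mathsf T}Z,\omega^2)$. This is a contradiction.

*Necessity* ($p=1$). Suppose that $X\mid Z\sim\mathcal N(\pi^{\mathsf T}Z,\omega^2)$, and let $s^2=\omega^2+\tau$. If $s=0$, then $(\alpha-h\pi,\beta+h)$ generates the same data for every $h\in\mathbb R$.

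If $s>0$, write the right-hand side of Eq. (2) as $\Phi(\bar\alpha^{\mathsf T}Z+\bar\beta(D-\pi^{\mathsf T}Z))$. Keep $\pi$, $s$ and the law of $Z$ fixed. Any $\tilde\lambda\in[0,1]$ and $\tilde\beta$ with
$$
\tilde\beta\tilde\lambda=\bar\beta\,\tilde\nu,\qquad \tilde\nu:=\big(1+\tilde\beta^2\tilde\lambda(1-\tilde\lambda)s^2\big)^{1/2},
$$
define an equivalent structure through $\tilde\omega^2=\tilde\lambda s^2$, $\tilde\tau=(1-\tilde\lambda)s^2$ and $\tilde\alpha=\tilde\nu\bar\alpha-\tilde\beta\pi$. If $\bar\beta=0$, we can take $\tilde\lambda=0$ and any $\tilde\beta$. Otherwise, every $\tilde\lambda$ close to one is admissible, with
$$
\tilde\beta=\bar\beta\big(\tilde\lambda^2-\bar\beta^2\tilde\lambda(1-\tilde\lambda)s^2\big)^{-1/2}.
$$
This equals $\bar\beta$ only at $\tilde\lambda=1$. In either case the slope is not identified. $\square$

**Proof of Proposition 3.** By the strong LLN for each $t$, Fubini's theorem and dominated convergence, $\mathcal Q_n(\theta_0,F_0)\to0$ almost surely. We argue on this event. Since $\mathcal Q_n(\tilde\theta_n,\tilde F_n)\le\mathcal Q_n(\theta_0,F_0)+1/n$, the triangle inequality gives
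$$
\|\chi_y(\cdot\,;\tilde\theta_n,\tilde F_n)-\chi_y(\cdot\,;\theta_0,F_0)\|_w\to0,\qquad y\in\{0,1\}. \tag{A.7}
$$
Let $P_n$ be the law of $W$ under the fitted structure and $P_0$ its true law. The characteristic function of $P_n$ is the fitted $\chi_0+\chi_1$. For $\epsilon\in(0,1]$, the $\mathcal N(0,\epsilon^2I)$ density is bounded by a multiple of $w$. Integrating the characteristic functions against it and using Eq. (A.7), we get
$$
\int e^{-\epsilon^2\|x\|^2/2}P_n(dx)\to\int e^{-\epsilon^2\|x\|^2/2}P_0(dx).
$$
The limit tends to one as $\epsilon\to0$, so $(P_n)$ is tight. Because $X=D-\sigma U$ and $\Theta$ is compact, $(\tilde F_n)$ is tight as well.

Let $(\theta,F)$ be the limit along any convergent subsequence. For each $t$, the expression in Eq. (4) is continuous in $(\theta,F)$ under weak convergence. By Eq. (A.7), dominated convergence and continuity in $t$, we have $\chi_y(t;\theta,F)=\chi_y(t;\theta_0,F_0)$ for all $t$ and $y$. The two structures thus generate the same law, and Proposition 2 yields $(\theta,F)=(\theta_0,F_0)$. $\square$

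**Proof of Proposition 4.** Let $\mathcal B\subset\{\beta^2\tau<1\}$ be a closed ball centred at $\theta_0$. The partial derivatives of $\int_{-\infty}^ae^{ibx}\phi(x)\,dx$ in $(a,b)$, up to order two, are bounded by $C(1+|b|)$. By the chain rule,
$$
\sup_{\theta\in\mathcal B}\|\partial_\theta^{\,l}g(t;\theta)\|\le C(1+t_0^2)(1+\|W\|)^l,\qquad l\in\{0,1,2\}. \tag{A.8}
$$
In particular, we may differentiate under the expectation.

Set $\eta:=\alpha^{\mathsf T}Z+\beta X$, $\eta_0:=\alpha_0^{\mathsf T}Z+\beta_0X$ and $\delta:=\tau-\tau_0$. Given $(X,Z)$, the term in Eq. (5) that contains the integral has expectation
$$
e^{i(t_0X+t_1^{\mathsf T}Z)}\,\mathsf E\big[e^{iL}1\{S\le\eta\}\mid X,Z\big],\qquad L:=t_0\sigma_0U+bN,\quad S:=rN-\beta\sigma_0U.
$$
The pair $(L,S)$ is centred normal, with
$$
\mathsf{var}[L]=t_0^2\tau_0+b^2,\qquad\mathsf{var}[S]=1-\beta^2\delta,\qquad\mathsf{cov}[L,S]=t_0\beta\delta.
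$$
Hence
$$
\mathsf E[g(t;\theta)]=e^{-(t_0^2\tau_0+b^2)/2}\,\mathsf E\left[e^{i(t_0X+t_1^{\mathsf T}Z)}\left\{\Phi(\eta_0)-\Phi\left(\frac{\eta-it_0\beta\delta}{\sqrt{1-\beta^2\delta}}\right)\right\}\right].
$$
This vanishes at $\theta_0$, which is the first claim. Let $b_0$ be the value of $b$ at $\theta_0$. Differentiating in the direction $h=(h_\alpha^{\mathsf T},h_\beta,h_\tau)^{\mathsf T}$, we obtain
$$
h^{\mathsf T}G(t)=-e^{-(t_0^2\tau_0+b_0^2)/2}\,\mathsf E\big[e^{i(t_0X+t_1^{\mathsf T}Z)}\phi(\eta_0)(\ell_h-it_0\beta_0h_\tau)\big], \tag{A.9}
$$
where $\ell_h:=h_\alpha^{\mathsf T}Z+h_\beta X+h_\tau\beta_0^2\eta_0/2$.

Suppose that $h^{\mathsf T}\Omega_1h=\|h^{\mathsf T}G\|_w^2=0$. By continuity, the expectation in Eq. (A.9) is zero for all $t$. If $h_\tau=0$, uniqueness of Fourier transforms gives $\ell_h=0$ almost surely. Then $h=0$ by Assumptions 1 and 2.

If $h_\tau\ne0$, rescale $h$ so that $\beta_0h_\tau=1$, and write $\ell_h=\rho_0X+\rho_1^{\mathsf T}Z$. Define $\psi_z(s):=\mathsf E[e^{isX}\phi(\eta_0)\mid Z=z]$. For almost every $z$, this function is continuously differentiable, with $\psi_z(0)>0$. Apply uniqueness of Fourier transforms in $t_1$ for each rational $t_0=s$, and then use continuity in $s$. For almost every $z$, this gives
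$$
\rho_0\,\psi_z'(s)=-(s+i\rho_1^{\mathsf T}z)\,\psi_z(s),\qquad s\in\mathbb R.
$$
As $\psi_z$ does not vanish near zero, $\rho_0\neq0$. Thus
$$
\psi_z(s)=\psi_z(0)\exp\{-(s^2/2+is\rho_1^{\mathsf T}z)/\rho_0\},
$$
and boundedness forces $\rho_0>0$. So $\phi(\alpha_0^{\mathsf T}z+\beta_0x)F_0(dx\mid z)$ is proportional to $\mathcal N(-\rho_1^{\mathsf T}z/\rho_0,1/\rho_0)$. Dividing by the factor $\phi$, we find that $F_0(\cdot\mid z)$ has a density proportional to
$$
\exp\{-(\rho_0-\beta_0^2)x^2/2+x(\beta_0\alpha_0-\rho_1)^{\mathsf T}z\}.
$$
Being integrable, it is normal with linear mean and constant variance. This contradicts Assumption 2. $\square$

**Proof of Proposition 5.** For each $t$, Eq. (A.8) and the uniform LLN for continuous, dominated functions on a compact set (Jennrich, 1969, Theorem 2) show that $\partial_\theta^{\,l}\bar g_n$ converges almost surely to its mean, uniformly on $\mathcal B$, for $l\le2$. By Fubini's theorem and dominated convergence, the uniform convergence also holds in $\|\cdot\|_w$.

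The Hessian of $\mathcal L_n$ therefore converges uniformly on $\mathcal B$ to a continuous matrix function. By Proposition 4, this limit equals the positive definite matrix $\Omega_1$ at $\theta_0$. After shrinking $\mathcal B$, with probability tending to one, the eigenvalues of the Hessian are bounded below on $\mathcal B$ by a fixed positive number.

Since $g(\cdot\,;\theta_0)$ is centred and bounded by two, $\mathsf E\|\bar g_n(\cdot\,;\theta_0)\|_w^2\le4/n$. Hence, by Cauchy–Schwarz and the CLT,
$$
\sqrt n\,\frac{\partial\mathcal L_n(\theta_0)}{\partial\theta}=\frac1{\sqrt n}\sum_{j=1}^n\xi_j+o_p(1)\to_d\mathcal N(0,\Omega_2).
$$
By strong convexity, with probability tending to one, $\mathcal L_n$ has exactly one stationary point in $\mathcal B$, and its distance from $\theta_0$ is $O_p(n^{-1/2})$. By Proposition 3, this is the stationary point closest to $\tilde\theta_n$ with probability tending to one. A Taylor expansion of the first-order condition gives the limiting distribution.

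Next, suppose that $h^{\mathsf T}\Omega_2h=0$, so that $h^{\mathsf T}\xi_j=0$ almost surely. Given $W_j$, this variable is affine in $Y_j$, with slope $u(W_j)$, where
$$
u(W):=\operatorname{Re}\int\overline{h^{\mathsf T}G(t)}\,e^{-b_0^2/2}\,e^{it^{\mathsf T}W}w(t)\,dt.
$$
As $0<\mathsf P(Y=1\mid W)<1$, we have $u(W)=0$ almost surely. The function $u$ is continuously differentiable. If the law of $D$ given $Z$ is atomless, its support has no isolated points, and so $\partial_Du(W)=0$ almost surely as well. By independence of $U$, Eq. (A.9) can be written as
$$
h^{\mathsf T}G(t)=-e^{-b_0^2/2}\,\mathsf E\big[e^{it^{\mathsf T}W}\phi(\eta_0)(\ell_h-it_0\beta_0h_\tau)\big].
$$
Fubini's theorem now yields
$$
h^{\mathsf T}\Omega_1h=-\mathsf E\big[\phi(\eta_0)\{\ell_h\,u(W)-\beta_0h_\tau\,\partial_Du(W)\}\big]=0 .
$$
Thus $h=0$ by Proposition 4, and $\Sigma$ is positive definite.

Finally, the uniform convergence above gives $\|G_n-G\|_w=o_p(1)$. On the event $\theta_n\in\mathcal B$, Eq. (A.8) implies
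$$
\|\xi_{j,n}-\xi_j\|\le C\|G_n-G\|_w+C(1+\|W_j\|)\|\theta_n-\theta_0\|.
$$
Hence $n^{-1}\sum_j\|\xi_{j,n}-\xi_j\|^2=o_p(1)$, and the variance estimator of Section 3.3 is consistent. $\square$
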